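\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\PSH}{\mathcal{PSH}}
\newcommand{\om}{\widetilde{\omega}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1:} {\it #2}\par\smallskip}

\title[A three circles proof of the cross theorem]
{A three circles proof of the general Hartogs extension theorem for separately holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32D15, 32D10}
\keywords{Cross theorem, Hartogs radius, three circles theorem, plurisubharmonic measure.}

\begin{document}

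\begin{abstract}
We give a short proof of the following theorem of V.-A. Nguy\^en. Let $X$ be the cross formed by non locally pluripolar subsets $A_j$ of arbitrary complex manifolds $D_j$, $j=1,\dots,N$. Then every separately holomorphic mapping from $X$ to a complex space with the Hartogs extension property extends holomorphically to the set $\{\sum_j\om(z_j,A_j,D_j)<1\}$, where $\om$ is the plurisubharmonic measure. The proof uses no earlier cross theorem, no orthogonal bases and no Poletsky--Rosay theory. It rests on an elementary converse to Hadamard's three circles theorem.
\end{abstract}
\maketitle

\section{Introduction}

This article gives a direct proof of the cross theorem of V.-A. Nguy\^en \cite{nv1}, restated as Theorem A below. That result carries Hartogs' theorem on separate holomorphy \cite{ha} over to crosses in products of arbitrary complex manifolds.

The theorem was reached in stages. After work of Terada \cite{te}, Siciak \cite{si1,si2} studied crosses by means of interpolation and extremal functions. Zahariuta \cite{za} treated Stein manifolds with common bases of Hilbert spaces, and Nguy\^en Thanh V\^an and Zeriahi \cite{nz} simplified his method with doubly orthogonal bases. Shiffman \cite{sh} considered mappings into complex spaces, and Alehyane and Zeriahi \cite{az} proved Theorem A for domains in Stein manifolds.

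In \cite{nv1} the general case is deduced from the Alehyane--Zeriahi theorem with the help of the Poletsky--Rosay theorem on discs \cite{po,ro} and, for more than two factors, the product property of Edigarian and Poletsky \cite{ep}. A second approach \cite{nv2} replaces the orthogonal bases by a boundary cross theorem, but still depends on Rosay's theorem. The classical theorem and the disc method are also the subject of \cite[Chapters 5 and 6]{jp4}.

Our proof needs none of these results. For a mapping $f$ on a cross $(A\times G)\cup(D\times B)$, let $T(z)$ be the supremum of the levels $t$ such that $f$ extends to the product of a neighborhood of $z$ with $\{\om(\cdot,B,G)<t\}$. We show that $1-T$ is plurisubharmonic. The desired inequality $1-T\le\om(\cdot,A,D)$ then comes from the very definition of the plurisubharmonic measure. Since plurisubharmonicity is a local property, no global functions or discs have to be constructed.

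Section 2 contains the notation and the statement, and Section 3 the tools. The proof occupies Sections 4, 5 and 6. Ideas taken from earlier work are credited where they are used.

\section{Preliminaries and statement of the main result}

We keep the notation of \cite{nv1}. Manifolds need not be connected, complex spaces are reduced, and plurisubharmonic functions may be identically $-\infty$. We write $E_r:=\{\lambda\in\C:|\lambda|<r\}$, $E:=E_1$ and $|g|_S:=\sup_S|g|$, where $|\cdot|$ is the Euclidean norm.

\subsection{Plurisubharmonic measure, crosses and separate holomorphy}
For a subset $A$ of a complex manifold $\M$ let
\[
h_{A,\M}:=\sup\{u\in\PSH(\M):\ u\le1\text{ on }\M,\ u\le0\text{ on }A\}.
\]
Its upper semicontinuous regularization $h^*_{A,\M}$ is plurisubharmonic. Let $A^*$ be the set of all $a\in\overline A$ such that $h^*_{A\cap U,U}(a)=0$ for every open neighborhood $U$ of $a$. It suffices to test small $U$. The set $A$ is {\it locally pluriregular} if $A\subset A^*$; open sets are examples. The {\it plurisubharmonic measure} is $\om(\cdot,A,\M):=h^*_{A^*,\M}$.

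From pluripotential theory we quote only the basic facts that underlie this definition. They are due to Josefson \cite{jo} and Bedford--Taylor \cite{bt}; see also \cite{jp1,kl}.
\begin{itemize}
\item[(P1)] A countable union of locally pluripolar sets is locally pluripolar.
\item[(P2)] For every $A$, the set $A\setminus A^*$ is locally pluripolar.
\item[(P3)] If $A,P$ are subsets of a ball $U\subset\C^n$ and $P$ is locally pluripolar, then $h^*_{A\cup P,U}=h^*_{A,U}$.
\end{itemize}
Thus $A$ is non locally pluripolar exactly when $A^*\ne\varnothing$. In a connected manifold such a set lies in no proper analytic subset, so holomorphic mappings which agree on it are equal. We refer to this as the {\it identity principle}.

Call $A^\circ\subset A\cap A^*$ a {\it core} of $A$ if $A\setminus A^\circ$ is locally pluripolar. By (P2), $A\cap A^*$ is a core. By (P3), every core satisfies $(A^\circ)^*=A^*$, so it is locally pluriregular and has the same plurisubharmonic measure as $A$. Moreover $h^*_{A^\circ,\M}$ vanishes on $A^*$, whence $h^*_{A^\circ,\M}\le h_{A^*,\M}\le h_{A^\circ,\M}$. Therefore
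\begin{equation}\label{core}
\om(\cdot,A,\M)=h_{A^\circ,\M}.
\end{equation}

Given $A_j\subset D_j$, $j=1,\dots,N$, with $N\ge2$, put $\omega(z):=\sum_j\om(z_j,A_j,D_j)$ and
\begin{align*}
X&=\X(A_1,\dots,A_N;D_1,\dots,D_N):=\bigcup_{j=1}^N A_1\times\dots\times D_j\times\dots\times A_N,\\
\widehat X&=\widehat\X(A_1,\dots,A_N;D_1,\dots,D_N):=\{z\in D_1\times\dots\times D_N:\ \omega(z)<1\}.
\end{align*}
A mapping $f$ from the cross $X$ to a complex space $Z$ is {\it separately holomorphic}, written $f\in\Oo_s(X,Z)$, if for each $j$ it is holomorphic in $z_j\in D_j$ whenever the other variables $z_i$ are fixed in $A_i$.

\subsection{Hartogs extension property}
A complex space $Z$ has the {\it Hartogs extension property} if it has a countable base and, for all $p\ge2$ and $0<r<1$, every holomorphic mapping into $Z$ from
\[
H_p(r):=\{z\in E^p:\ \max_{j<p}|z_j|<r\ \text{ or }\ |z_p|>1-r\}
\]
extends holomorphically to $E^p$. The basic example is $Z=\C$.

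\subsection{Statement of the main result and outline of the proof}

\begin{thmA}[V.-A. Nguy\^en \cite{nv1}]
For $j=1,\dots,N$ let $A_j$ be a non locally pluripolar subset of a complex manifold $D_j$, and let $Z$ be a complex space with the Hartogs extension property. For every $f\in\Oo_s(X,Z)$ there is exactly one $\hat f\in\Oo(\widehat X,Z)$ with $\hat f=f$ on $X\cap\widehat X$. When $Z=\C$ and $f$ is bounded,
\[
|\hat f(z)|\le|f|_{A_1\times\dots\times A_N}^{1-\omega(z)}\,|f|_X^{\omega(z)},\qquad z\in\widehat X.
\]
\end{thmA}

Part 1 of the proof treats holomorphic mappings on an open $2$-fold cross, and contains the new argument. Part 2 reduces the case $N=2$ to Part 1 by extending $f$ to some neighborhood of almost all of the cross. The size of this neighborhood does not matter, so crude estimates suffice. Part 3 is a short induction on $N$.

\section{Preparatory results}

\subsection{Three circles and the Hartogs radius}
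An upper semicontinuous function $u$ on an open subset of $\C$ is subharmonic if and only if, for every closed disc $K$ in that set and every polynomial $q$, the inequality $u\le\re q$ on $\partial K$ implies the same inequality on $K$ \cite[Theorem 1.6.3]{ho}. Call $\varphi(z)=\re q(z)-\epsilon|z|^2$, with $\epsilon>0$, a {\it test function}. If $u$ is not subharmonic, there are thus a closed disc $K$ and a test function $\varphi$ with
\begin{equation}\label{test}
\max_K(u-\varphi)>\max_{\partial K}(u-\varphi).
\end{equation}
If $u$ is subharmonic, then $u-\varphi$ has no finite local maximum, by the mean value inequality.

We know no reference for the next result. Its proof borrows from the theory of viscosity solutions the use of test functions and the idea of arranging that their gradient does not vanish (compare \cite{jlm}). A characterization of subharmonicity in a related spirit is given in \cite{cz}.

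\begin{prop}\label{circles}
Let $\Omega\subset\C^n$ be open and let $u:\Omega\to\R$ be upper semicontinuous. Suppose that
\begin{equation}\label{three}
2u(\phi(1))\le\max_{|\lambda|\le1/\rho}u(\phi(\lambda))+\max_{|\lambda|\le\rho}u(\phi(\lambda))
\end{equation}
for all $\rho>1$ and all holomorphic mappings $\phi$ from a neighborhood of $\overline E_\rho$ to $\Omega$. Then $u$ is plurisubharmonic.
\end{prop}

\begin{proof}
Restricting to complex lines, we may take $n=1$. Suppose that $u$ is not subharmonic, and let $K,\varphi$ be as in \eqref{test}. For small $\eta>0$, the maximum of $u(z)-\varphi(z+y)$ over $z\in K$, $|y|\le\eta$ is attained at a point $(z_0,y_0)$ with $z_0$ interior to $K$. The smooth strictly superharmonic function $\varphi(z_0+\cdot)$ attains its minimum over $\overline E_\eta$ at $y_0$. Hence $|y_0|=\eta$ and, by Hopf's boundary lemma, $d\varphi(z_0+y_0)\ne0$. Normalize so that $z_0=0$ and $u(0)=0$. Then, near $0$,
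\[
u(z)\le\varphi(z+y_0)-\varphi(y_0)=\re g(z)-\epsilon|z|^2,
\]
where $g$ is a polynomial with $g(0)=0$ and $g'(0)\ne0$.

Let $g^{-1}$ be the local inverse of $g$ at $0$. For a small $\delta>0$ define on $E_2$
\[
\psi(\lambda):=(\lambda-1)-\tfrac12(\lambda-1)^2,\qquad
\phi:=g^{-1}\circ(\delta\psi),\qquad v:=\delta^{-1}u\circ\phi.
\]
Then $v(1)=0$ and $v\le\re\psi-2c|\psi|^2$ for some $c>0$. We have $\re\psi(e^{i\theta})=-(1-\cos\theta)^2\le0$, and $\psi$ vanishes only at $1$ and $3$. So $v<0$ on $\overline E\setminus\{1\}$. Also $\psi(\lambda)=\log\lambda+O(|\log\lambda|^3)$ as $\lambda\to1$, so on an open neighborhood $U$ of $1$
\[
v(\lambda)\le\log|\lambda|-c(\log|\lambda|)^2.
\]
By semicontinuity, $v$ is below a negative constant near the compact set $\overline E\setminus U$. Since $x-cx^2$ increases for $x<1/(2c)$, it follows that
\[
\max_{|\lambda|\le e^x}v(\lambda)\le x-cx^2\qquad\text{for all real $x$ near $0$}.
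\]
For small $x>0$, \eqref{three} with $\rho=e^x$ now gives $0\le-2cx^2$, a contradiction.
\end{proof}

The following lemma goes back to Hartogs \cite{ha}. The usual proof for functions applies to mappings as well.

\begin{lem}\label{radius}
Let $Z$ have the Hartogs extension property and let $g\in\Oo(\M\times E_r,Z)$. Define the Hartogs radius $R(x)$ as the supremum of all $\sigma\ge r$ such that $g|_{U\times E_r}$ extends holomorphically to $U\times E_\sigma$ for some neighborhood $U$ of $x$. Then $g$ extends to $\{(x,\lambda):|\lambda|<R(x)\}$, and $-\log R\in\PSH(\M)$.
\end{lem}

\begin{proof}
By its definition $R$ is lower semicontinuous. The local extensions agree by the identity theorem in $\lambda$. To test $-\log R$ on a disc, choose coordinates $x=(x',\zeta)\in\C^{n-1}\times\C$ in which the disc is $\{0\}\times\overline E$. Let $q$ be a polynomial with $|e^{q(\zeta)}|<R(0,\zeta)$ for $|\zeta|=1$. For small $\epsilon>0$ the biholomorphic mapping
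\[
\Phi(\lambda,x',\zeta):=(\epsilon x',\zeta,\lambda e^{q(\zeta)})
\]
sends $E^{n+1}$ into $\M\times\C$ and $H_{n+1}(\epsilon)$ into $\{|\lambda|<R(x)\}$. So $g\circ\Phi$ extends to $E^{n+1}$, which shows that $|e^{q(\zeta)}|\le R(0,\zeta)$ for $\zeta\in E$.
\end{proof}

\subsection{The plurisubharmonic measure and its level sets}
We first record two standard local facts.

\begin{lem}\label{local}
Let $S\subset\M$ and $a\in S^*$.\\
1) For each $0<\epsilon<1$ there is a neighborhood $U$ of $a$ such that $|g|_U\le|g|_S^{1-\epsilon}|g|_\M^{\epsilon}$ for all bounded $g\in\Oo(\M,\C^k)$.\\
2) If $S'\subset\M'$ and $b\in(S')^*$, then $(a,b)\in(S\times S')^*$.
\end{lem}

\begin{proof}
For 1), take $U:=\{h^*_{S,\M}<\epsilon\}$ and compare $\log|g|$, affinely normalized, with $h_{S,\M}$. For 2), let $u\le1$ be plurisubharmonic on a neighborhood $U\times V$ of $(a,b)$ and nonpositive on $(S\cap U)\times(S'\cap V)$. Then $u(z,\cdot)-h_{S\cap U,U}(z)$ is at most $1$ on $V$ and at most $0$ on $S'\cap V$. So $u(z,w)\le h_{S\cap U,U}(z)+h_{S'\cap V,V}(w)$, and the right side tends to $0$ at $(a,b)$.
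\end{proof}

Let $B$ be a nonempty locally pluriregular subset of a complex manifold $G$. Put
\begin{equation}\label{levels}
h:=\om(\cdot,B,G)=h_{B,G},\qquad G_0:=B,\qquad G_t:=\{h<t\}\quad(0<t\le1).
\end{equation}
These level sets are also a main tool in \cite{pn,nv1}. The case $s=0$ of the next lemma is well known. For $s>0$ it is the annulus formula, proved under pseudoconvexity assumptions in \cite[Lemma 1.3]{jp3} and \cite{le}. Test functions give it on any manifold.

\begin{lem}\label{annulus}
Let $0\le s<t\le1$.\\
1) If $v\in\PSH(G_t)$, $v\le t$ on $G_t$ and $v\le s$ on $G_s$, then $v\le\max\{h,s\}$.\\
2) Two holomorphic mappings from $G_t$ to a complex space which agree on $B$ are equal.
\end{lem}

\begin{proof}
1) Define $u:=\max\{v,h\}$ on $\{s\le h<t\}$ and $u:=h$ on the rest of $G$. Then $u=h$ on the open set $\{h<s\}$, $u\le\max\{v,h\}$ on $G_t$, and $u\le\max\{t,h\}$ on $G$. At every point one of these three bounds is an equality, so $u$ is upper semicontinuous.

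Suppose that $u$ fails to be subharmonic on a complex line in some chart. By \eqref{test}, some test function $\varphi$ on this line touches $u$ from above at a point $x$; that is, $\varphi\ge u$ near $x$ and $\varphi(x)=u(x)$. If $u(x)=h(x)$, then $\varphi$ also touches $h$ from above, since $u\ge h$. Otherwise $\varphi(x)=v(x)>h(x)\ge s$. Then $\varphi\ge\max\{u,s\}\ge v$ near $x$, so $\varphi$ touches $v$ from above. Both cases are impossible, because $h$ and $v$ are plurisubharmonic.

Thus $u\in\PSH(G)$. As $u\le1$ on $G$ and $u\le0$ on $B$, we get $u\le h$, which proves 1).

2) If a component of $G_t$ missed $B$, the function equal to $t$ on it and to $0$ on the other components would contradict 1) with $s=0$. So the identity principle applies on each component.
\end{proof}

\subsection{Uniqueness and a two-constant estimate}
The next three statements follow from one familiar slicing argument; compare \cite[Subsection 3.3]{nv1} and \cite[Section 2]{jp2}.

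\begin{lem}\label{slices}
Let $A_j^\circ$ be a core of a non locally pluripolar set $A_j\subset D_j$, and put $\Pi:=A_1^\circ\times\dots\times A_N^\circ\subset\widehat X$.\\
1) Two mappings in $\Oo(\widehat X,Z)$ which agree on $\Pi$ are equal.\\
2) If $f\in\Oo_s(X,Z)$ and $\hat f\in\Oo(\widehat X,Z)$ agree on $\Pi$, they agree on $X\cap\widehat X$.\\
3) If $v\in\PSH(\widehat X)$, $v\le1$ on $\widehat X$ and $v\le0$ on $\Pi$, then $v\le\omega$.
\end{lem}

\begin{proof}
We prove each assertion at a point $z$ by induction on the number of indices $j$ with $z_j\notin A_j^\circ$. If there are none, then $z\in\Pi$. Otherwise choose such a $j$. In case 2) choose it so that $z_i\in A_i$ for all $i\ne j$, which is possible since $z\in X$.

Fix the variables $z_i$, $i\ne j$, and put $\sigma:=\sum_{i\ne j}\om(z_i,A_i,D_i)$. The resulting slice of $\widehat X$ is the level set $\{\om(\cdot,A_j^\circ,D_j)<1-\sigma\}$. On its subset $A_j^\circ$ the assertion holds by induction. In cases 1) and 2) both mappings are holomorphic on the slice, and Part 2) of Lemma \ref{annulus} applies. In case 3) apply Part 1) of that lemma to $v-\sigma$, with $s=0$ and $t=1-\sigma$.
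\end{proof}

\section{Part 1 of the proof: open crosses}

This section is the heart of the argument.

\begin{thm}\label{open}
Let $A\subset D$ and $B\subset G$ be nonempty open subsets of complex manifolds, let $X:=\X(A,B;D,G)$, and let $Z$ have the Hartogs extension property. For every $f\in\Oo(X,Z)$ there is $\hat f\in\Oo(\widehat X,Z)$ with $\hat f=f$ on $X\cap\widehat X$.
\end{thm}

\begin{proof}
We use the notation \eqref{levels}.

\step{1}{The level of extension.}
For $z\in D$ let $T(z)$ be the supremum of all $t\in[0,1]$ for which there are an open neighborhood $U$ of $z$ and a mapping in $\Oo(U\times G_t,Z)$ equal to $f$ on $U\times B$. The value $t=0$ always qualifies. By Part 2) of Lemma \ref{annulus}, all these mappings glue to one holomorphic mapping $F$ on the open set
\[
\Omega:=(D\times B)\cup\{(z,w):\ h(w)<T(z)\}.
\]
The function $T$ is lower semicontinuous by definition. Since $f|_{A\times G_1}$ is one of the glued mappings, $T=1$ on $A$ and $F=f$ on $X\cap\Omega$.

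It suffices to show that $1-T$ is plurisubharmonic. Indeed, then $1-T\le h_{A,D}=\om(\cdot,A,D)$, so $\widehat X\subset\Omega$ and we can take $\hat f:=F|_{\widehat X}$.

\step{2}{The function $1-T$ is plurisubharmonic.}
We apply Proposition \ref{circles} in a chart of $D$, viewed as an open subset of $\C^n$. Given $\rho$ and $\phi$ as there, put
\[
\alpha:=\min_{|\lambda|\le\rho}T(\phi(\lambda))\ \le\ \beta:=\min_{|\lambda|\le1/\rho}T(\phi(\lambda)).
\]
We must prove that $T(\phi(1))\ge(\alpha+\beta)/2$. This is clear if $\alpha=\beta$. Otherwise fix $0<\theta<1$ and put $s:=\theta\alpha$, $t:=\theta\beta$, $\tau:=(s+t)/2$. By lower semicontinuity of $T$ there is a ball $P$ about $0\in\C^n$ such that
\[
g(p,w,\lambda):=F(\phi(\lambda)+p,w)
\]
is defined and holomorphic on $(P\times G_t\times E_{1/\rho})\cup(P\times G_s\times E_\rho)$. (When $s=0$ we use $D\times G_0\subset\Omega$.)

Let $R$ be the Hartogs radius of $g$ over $P\times G_t$. Then $R\ge1/\rho$ everywhere and $R\ge\rho$ on $P\times G_s$. For fixed $p\in P$ the function
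\[
v:=\tau-\frac{t-s}{2}\cdot\frac{\log R(p,\cdot)}{\log\rho}
\]
is plurisubharmonic on $G_t$ by Lemma \ref{radius}. It satisfies $v\le t$ on $G_t$ and $v\le s$ on $G_s$. By Lemma \ref{annulus}, $v<\tau$ on $G_\tau$; that is, $R>1$ on $P\times G_\tau$.

We may therefore set $\lambda=1$ in the extension of $g$. This gives a holomorphic mapping on $P\times G_\tau$ which equals $f(\phi(1)+p,w)$ for $w\in B$. Hence $T(\phi(1))\ge\tau=\theta(\alpha+\beta)/2$. Let $\theta\to1$.
\end{proof}

\section{Part 2 of the proof: the case $N=2$}

Let $A\subset D$ and $B\subset G$ be non locally pluripolar, let $X:=\X(A,B;D,G)$, and let $f\in\Oo_s(X,Z)$. We first extend $f$ a little beyond the cross. The methods here are classical. Step 2 below is Siciak's interpolation argument \cite{si1,si2} without sharp constants, and Step 3 is the power series argument of Hartogs and Terada \cite{ha,te}. For mappings into complex spaces compare \cite{sh,az}.

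\begin{prop}\label{thick}
Suppose that $D$ and $G$ are connected and that $D,G,Z$ have countable bases. Then $A$ has a core $A^\circ$ with the following property. For every $a\in A^\circ$ and every open $G'\Subset G$ there are a connected open neighborhood $U_a$ of $a$ and a mapping in $\Oo(U_a\times G',Z)$ equal to $f$ on $X\cap(U_a\times G')$.
\end{prop}

\begin{proof}
Cover $Z$ by countably many open sets $Z_i$, each identified with a closed analytic subset of the unit ball of some $\C^k$.

\step{1}{Choice of the core.}
Let $(V_l)$ be a countable base of $G$, and put
\[
A_{il}:=\{a\in A:\ f(\{a\}\times V_l)\subset Z_i\},\qquad
A^\circ:=A\setminus\bigcup_{i,l}(A_{il}\setminus A_{il}^*).
\]
The sets $A_{il}$ cover $A$, so $A^\circ$ is a core by (P1) and (P2). Continuity of $f(a,\cdot)$ gives the following property, with $S$ one of the $A_{il}$.
\begin{itemize}
\item[$(\dagger)$] If $a\in A^\circ$, $w\in G$ and $f(a,w)\in Z_i$, then $f(S\times V)\subset Z_i$ for some neighborhood $V$ of $w$ and some $S\subset A$ with $a\in S\cap S^*$.
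\end{itemize}
Define a core $B^\circ$ of $B$ symmetrically.

Fix $a\in A^\circ$. Let $W$ be the set of all $w\in G$ for which there are a neighborhood $U\times V$ of $(a,w)$ and a mapping in $\Oo(U\times V,Z)$ equal to $f$ on $(A\cap U)\times V$. This set is open, and it suffices to show that $W=G$. Indeed, we then cover $\overline{G'}$ by finitely many such $V$ and take $U_a$ inside all the corresponding $U$. By the identity principle on $U_a$, the mappings agree with each other, and also with $f(\cdot,w)$ when $w\in B$.

\step{2}{$W$ is nonempty.}
Take $b\in B^\circ$ and $Z_i\ni f(a,b)$. By $(\dagger)$ and its counterpart for $B^\circ$, there are a neighborhood $U\times V$ of $(a,b)$ and sets $S\subset A\cap U$, $S'\subset B\cap V$ such that
\[
a\in S\cap S^*,\qquad b\in S'\cap(S')^*,\qquad f\big((S\times V)\cup(U\times S')\big)\subset Z_i.
\]
After shrinking, we may assume that $V$ is the unit ball of $\C^m$, $b=0$ and $S'\subset\frac12V$. By Part 1) of Lemma \ref{local} there is $C>1$ such that, for all $n$ and all polynomials $p$ of degree at most $n$,
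\[
|p|_V\le C^n|p|_{C^{-1}V}\le C^n|p|_{S'}^{1/2}|p|_V^{1/2},\qquad\text{hence}\qquad|p|_V\le C^{2n}|p|_{S'}.
\]
In particular, the monomials $e_1,\dots,e_d$ of degree at most $n$ are linearly independent on $S'$. Here $d\le(n+1)^m$. Choose $b_1,\dots,b_d\in S'$ for which $|\det(e_\mu(b_\nu))|$ is at least half of its supremum over $(S')^d$. The Lagrange polynomials $\ell_\nu$ of these nodes are quotients of such determinants, so $|\ell_\nu|_{S'}\le2$. Define
\[
f_n(z,w):=\sum_{\nu=1}^d f(z,b_\nu)\,\ell_\nu(w),\qquad f_n\in\Oo(U\times V,\C^k).
\]
For $z\in S$, Cauchy's estimates show that $f(z,\cdot)$ differs on $\frac12V$ by at most $2^{-n}$ from its Taylor polynomial of degree $n$. Interpolation reproduces that polynomial. Therefore
\[
|f_n-f|_{S\times S'}\le(1+2d)2^{-n},\qquad|f_n|_{U\times V}\le2d\,C^{2n}.
\]
Apply Lemma \ref{local} to $f_{n+1}-f_n$ at $(a,b)\in(S\times S')^*$, with $\epsilon$ so small that $2^{\epsilon-1}C^{2\epsilon}<1$. It shows that $(f_n)$ converges uniformly on a connected neighborhood $U'\times V'$ of $(a,b)$. The limit $F$ equals $f$ at the points of $S\times S'$, in particular at $(a,b)$. Shrink $U'\times V'$ so that $|F|<1$. The identity principle gives in turn that $F$ takes values in $Z_i$, that $F=f$ on $U'\times(S'\cap V')$, and that $F=f$ on $(A\cap U')\times V'$. Thus $b\in W$.

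\step{3}{$W$ is closed.}
Let $w_0\in\overline W$, and take $Z_i,S,V$ from $(\dagger)$ at $(a,w_0)$. Shrinking $V$ and choosing coordinates, we may assume that $V$ is the unit ball, $0\in W$ and $|w_0|<\frac13$. Since $0\in W$ and $f(a,0)\in Z_i$, there are a neighborhood $U$ of $a$, a constant $C>1$ and $F\in\Oo(U\times C^{-1}V,Z_i)$ equal to $f$ on $(A\cap U)\times C^{-1}V$.

Write $F=\sum_nQ_n(z,w)$, with $Q_n$ homogeneous of degree $n$ in $w$. Cauchy's estimates for $F$, and for $f(z,\cdot)$ with $z\in S\cap U$, give
\[
|Q_n|_{U\times V}\le C^n,\qquad|Q_n|_{(S\cap U)\times V}\le1.
\]
By Part 1) of Lemma \ref{local}, with $C^\epsilon\le2$, there is a connected neighborhood $U'$ of $a$ such that $|Q_n|_{U'\times V}\le2^n$ for all $n$. So the series converges locally uniformly on $U'\times\frac12V$. For $z=a$ its sum is $f(a,\cdot)$. After shrinking $U'$, the sum therefore maps $U'\times\frac13V$ into the unit ball. By the identity principle it maps this set into $Z_i$ and equals $f$ on $(A\cap U')\times\frac13V$. Thus $w_0\in W$. As $G$ is connected, $W=G$.
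\end{proof}

\begin{proof}[Proof of the existence of $\hat f$ for $N=2$]
On a component of $D$ which misses $A^*$ we have $\om(\cdot,A,D)\equiv1$, and likewise for $G$. Working on each product of the remaining components, we may assume that $D$ and $G$ are connected.

Let $D'\Subset D$ and $G'\Subset G$ be domains meeting $A^*$ and $B^*$ respectively, and put $X':=\X(A\cap D',B\cap G';D',G')$. Choose relatively compact domains containing $\overline{D'}$ and $\overline{G'}$. These have countable bases, so Proposition \ref{thick} applies to them, in both orders. We obtain cores $A^\circ$ of $A\cap D'$ and $B^\circ$ of $B\cap G'$, and holomorphic mappings on the sets
\[
U_a\times G'\quad(a\in A^\circ),\qquad D'\times V_b\quad(b\in B^\circ),
\]
each equal to $f$ at the points of $X$. Here $U_a\subset D'$ and $V_b\subset G'$ are connected neighborhoods of $a$ and $b$.

The intersection of two of these sets is a product in which one factor is connected and meets $A^*$ or $B^*$. By the identity principle in that factor, the mappings agree. They thus define a holomorphic mapping on the open cross $\X(\bigcup U_a,\bigcup V_b;D',G')$. By Theorem \ref{open} it extends to $\widehat\X(\bigcup U_a,\bigcup V_b;D',G')$, which contains $\widehat{X'}$ by \eqref{core}. The extension equals $f$ on $A^\circ\times B^\circ$, hence on $X'\cap\widehat{X'}$ by Part 2) of Lemma \ref{slices}.

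Now let $D'$ and $G'$ increase through the directed families of all such domains. The functions $\om(\cdot,A\cap D',D')\ge\om(\cdot,A,D)$ decrease to a plurisubharmonic function which is at most $1$ and vanishes on $A^*$. The limit is therefore $\om(\cdot,A,D)$. The same holds for $B$, so the open sets $\widehat{X'}$ increase to $\widehat X$. By Part 1) of Lemma \ref{slices} the extensions are compatible, and together they define $\hat f$.
\end{proof}

\section{Part 3: completion of the proof of Theorem A}

Put $A_j^\circ:=A_j\cap A_j^*$ and $\Pi:=A_1^\circ\times\dots\times A_N^\circ$.

\subsection{Existence and uniqueness}
Uniqueness is Part 1) of Lemma \ref{slices}. For existence we use the customary induction on $N$, grouping $N-1$ factors into one (compare \cite{nv1,jp2}). Let $N\ge3$ and put
\[
G:=\widehat\X(A_2,\dots,A_N;D_2,\dots,D_N),\qquad B:=A_2^\circ\times\dots\times A_N^\circ\subset G.
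\]
By Part 2) of Lemma \ref{local}, $B$ is locally pluriregular. So $\om(\cdot,B,G)$ vanishes on $B$, and Part 3) of Lemma \ref{slices} gives
\[
\om\big((z_2,\dots,z_N),B,G\big)\le\sum_{j=2}^N\om(z_j,A_j,D_j).
\]
Hence $\widehat X\subset\widehat\X(A_1,B;D_1,G)$.

For each $a\in A_1$ the induction hypothesis extends $f(a,\cdot)$ to $G$. These extensions and $f|_{D_1\times B}$ form a separately holomorphic mapping on $\X(A_1,B;D_1,G)$. The case $N=2$ yields $\hat f\in\Oo(\widehat X,Z)$ equal to $f$ on $\Pi$. By Part 2) of Lemma \ref{slices}, $\hat f=f$ on $X\cap\widehat X$.

\subsection{The estimate}
Let $Z=\C$ and let $f$ be bounded. As in \cite{pn,nv1}, for $|c|>|f|_X$ we extend the separately holomorphic function $g:=1/(f-c)$. By uniqueness $\hat g\cdot(\hat f-c)=1$, so $\hat f$ omits $c$. Thus $|\hat f|_{\widehat X}\le|f|_X$.

Take $m>|f|_{A_1\times\dots\times A_N}$ and $M>\max\{m,|f|_X\}$. Part 3) of Lemma \ref{slices}, applied to $\log(|\hat f|/m)/\log(M/m)$, gives $|\hat f|\le m^{1-\omega}M^{\omega}$ on $\widehat X$. Letting $m\to|f|_{A_1\times\dots\times A_N}$ and $M\to|f|_X$ finishes the proof of Theorem A. \hfill$\square$

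\medskip

We close with two remarks.

\smallskip

1. Jarnicki and Pflug \cite{jp2} conjectured that the envelope of holomorphy of an open cross can be found without the machinery of the cross theorem, and did so for Reinhardt sets. Section 4 gives such an argument for every open $2$-fold cross. It does not even need (P1)--(P3), since \eqref{core} with $A^\circ=A$ and the identity principle are elementary for open sets.

\smallskip

2. Each of the two conditions on $Z$ is used once. The countable base enters in Proposition \ref{thick}, and the extension from Hartogs figures in Lemma \ref{radius}.

\begin{thebibliography}{99}

\bibitem{az} O. Alehyane, A. Zeriahi, {\it Une nouvelle version du th\'eor\`eme d'extension de Hartogs pour les applications s\'epar\'ement holomorphes entre espaces analytiques}, Ann. Polon. Math. {\bf 76} (2001), 245--278.

\bibitem{bt} E. Bedford, B. A. Taylor, {\it A new capacity for plurisubharmonic functions}, Acta Math. {\bf 149} (1982), 1--40.

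\bibitem{cz} M. G. Crandall, J. Zhang, {\it Another way to say harmonic}, Trans. Amer. Math. Soc. {\bf 355} (2003), 241--263.

\bibitem{ep} A. Edigarian, E. A. Poletsky, {\it Product property of the relative extremal function}, Bull. Polish Acad. Sci. Math. {\bf 45} (1997), 331--335.

\bibitem{ha} F. Hartogs, {\it Zur Theorie der analytischen Funktionen mehrerer unabh\"angiger Ver\"anderlichen}, Math. Ann. {\bf 62} (1906), 1--88.

\bibitem{ho} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{jp1} M. Jarnicki, P. Pflug, {\it Extension of Holomorphic Functions}, de Gruyter, 2000.

\bibitem{jp2} M. Jarnicki, P. Pflug, {\it An elementary proof of the cross theorem in the Reinhardt case}, arXiv:0812.4678.

\bibitem{jp3} M. Jarnicki, P. Pflug, {\it A new cross theorem for separately holomorphic functions}, arXiv:0910.1176.

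\bibitem{jp4} M. Jarnicki, P. Pflug, {\it Separately Analytic Functions}, EMS Tracts in Mathematics 16, European Mathematical Society, 2011.

\bibitem{jo} B. Josefson, {\it On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\C^n$}, Ark. Mat. {\bf 16} (1978), 109--115.

\bibitem{jlm} P. Juutinen, P. Lindqvist, J. J. Manfredi, {\it On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. {\bf 33} (2001), 699--717.

\bibitem{kl} M. Klimek, {\it Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{le} A. Lewandowski, {\it A generalization of the annulus formula for the relative extremal function}, Math. Scand. {\bf 115} (2014), 69--84.

\bibitem{nz} Nguy\^en Thanh V\^an, A. Zeriahi, {\it Une extension du th\'eor\`eme de Hartogs sur les fonctions s\'epar\'ement analytiques}, in: Analyse complexe multivariable, r\'ecents d\'eveloppements, EditEl, Rende, 1991, 183--194.

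\bibitem{nv1} V.-A. Nguy\^en, {\it A general version of the Hartogs extension theorem for separately holomorphic mappings between complex analytic spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 4} (2005), 219--254; arXiv:math/0703736.

\bibitem{nv2} V.-A. Nguy\^en, {\it A unified approach to the theory of separately holomorphic mappings}, arXiv:0704.0897.

\bibitem{pn} P. Pflug, V.-A. Nguy\^en, {\it A boundary cross theorem for separately holomorphic functions}, Ann. Polon. Math. {\bf 84} (2004), 237--271.

\bibitem{po} E. A. Poletsky, {\it Holomorphic currents}, Indiana Univ. Math. J. {\bf 42} (1993), 85--144.

\bibitem{ro} J.-P. Rosay, {\it Poletsky theory of disks on holomorphic manifolds}, Indiana Univ. Math. J. {\bf 52} (2003), 157--169.

\bibitem{sh} B. Shiffman, {\it Hartogs theorems for separately holomorphic mappings into complex spaces}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 310} (1990), 89--94.

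\bibitem{si1} J. Siciak, {\it Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$}, Ann. Polon. Math. {\bf 22} (1969), 145--171.

\bibitem{si2} J. Siciak, {\it Extremal plurisubharmonic functions in $\C^N$}, Ann. Polon. Math. {\bf 39} (1981), 175--211.

\bibitem{te} T. Terada, {\it Sur une certaine condition sous laquelle une fonction de plusieurs variables complexes est holomorphe}, Publ. Res. Inst. Math. Sci. Ser. A {\bf 2} (1967), 383--396.

\bibitem{za} V. P. Zahariuta, {\it Separately analytic functions, generalizations of Hartogs' theorem, and envelopes of holomorphy}, Math. USSR-Sb. {\bf 30} (1976), 51--67.

\end{thebibliography}

\end{document}
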